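# Sharp Hardy, Kato and Rellich inequalities on the lattice by comparison with the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a comparison principle that carries operator inequalities from $\mathbb R^d$ to $\mathbb Z^d$ with no loss in the constant. The only change is that $|x|^2$ becomes $|x|^2+3d/4$. This gives the sharp Hardy–Rellich–Herbst inequality and the Hardy–Lieb–Thirring inequality on $\mathbb Z^d$, in every dimension and for every order $0<\sigma<d/2$. For the unshifted weight $|x|^{-2\sigma}$ we find the exact lattice constant for all orders when $d\le3$, including Kato's constant $2/\pi$ on $\mathbb Z^3$. We also find it for orders near $d/2$ in every dimension, and for the Rellich inequality on $\mathbb Z^5$ and $\mathbb Z^6$. Finally, we construct optimal weights for all orders and all $\ell^p$ norms.

## 1. Introduction

Let $\Delta u(x)=\sum_{|y-x|=1}(u(x)-u(y))$ on $\mathbb Z^d$, and let $L=-\sum_j\partial_j^2$ on $\mathbb R^d$. Write $C_c$ for the finitely supported functions on $\mathbb Z^d$. Operator inequalities are meant in the sense of quadratic forms.

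For $0<\sigma<d/2$, Herbst [He] proved the sharp inequality
$$L^\sigma\ge c_{d,\sigma}|y|^{-2\sigma},\qquad c_{d,\sigma}=4^\sigma\frac{\Gamma(d/4+\sigma/2)^2}{\Gamma(d/4-\sigma/2)^2}.\tag{1.1}$$
The cases $\sigma=\frac12,1,2$ are the inequalities of Kato, Hardy and Rellich.

There are two basic problems on the lattice. The first is to find weights that cannot be improved. The second is to find the best constant for an explicit weight, in particular
$$\lambda_{d,\sigma}=\inf\Big\{\frac{\langle u,\Delta^\sigma u\rangle}{\sum_{x\ne0}|x|^{-2\sigma}|u(x)|^2}:\ 0\ne u\in C_c,\ u(0)=0\Big\}.$$

### Previous results

**Optimal weights.** Keller, Pinchover and Pogorzelski [KPP1] constructed optimal weights for $\sigma=1$. The fractional case on $\mathbb Z$ is due to Ciaurri–Roncal [CR] and Keller–Nietschmann [KN]. Hake, Keller and Pogorzelski [HKP1] treated $0<\sigma\le1$ on $\mathbb Z^d$, and then more general graphs [HKP2]. Their weight is a quotient of Riesz kernels and is asymptotic to $c_{d,\sigma}|x|^{-2\sigma}$.

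These arguments need $\Delta^\sigma$ to be a graph Laplacian, which fails for $\sigma>1$. Higher orders have been settled on the half-line; see [SW] and the references there. For $\ell^p$ energies different from ours, see [BGKS, FN].

**Explicit weights.** Alpay [A1, A2] and Lizama [L1] proved that $\lambda_{d,1}=c_{d,1}$ exactly when $3\le d\le8$; see also [L2]. For integer $\sigma$, the constant $\lambda_{d,\sigma}$ grows like $d^\sigma$ rather than $d^{2\sigma}$ [G1], and its asymptotics are known [G2, HY]. So (1.1) is false on $\mathbb Z^d$ in general. Dyda [D] proved fractional lattice inequalities with explicit, generally non-optimal, constants.

To my knowledge, for $d\ge2$ and $\sigma\neq1$, no value of $\lambda_{d,\sigma}$ was known, nor any sharp inequality with an elementary weight.

### New results

A function $(0,\infty)\to(0,\infty)$ is *completely monotone* if it is the Laplace transform of a positive measure on $[0,\infty)$. Put
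$$\varrho(x)=|x|^2+\tfrac{3d}4 .$$

**Theorem A (comparison principle).** *Let $d\geq1$, and let $1/T$ and $V$ be completely monotone. Then*
$$T(L)\ge V(|y|^2)\ \text{ on }L^2(\mathbb R^d)\quad\Longrightarrow\quad T(\Delta)\ge V(\varrho)\ \text{ on }\ell^2(\mathbb Z^d).$$

The admissible $T$ include all powers $\lambda^\sigma$ with $\sigma>0$, and all positive Bernstein functions, such as $\sqrt{\lambda+m^2}-m+E$ with $m,E\ge0$.

**Theorem B (sharp inequality in all dimensions and orders).** *For $d\ge1$ and $0<\sigma<d/2$,*
$$\langle u,\Delta^\sigma u\rangle\ \ge\ c_{d,\sigma}\sum_{x\in\mathbb Z^d}\frac{|u(x)|^2}{(|x|^2+3d/4)^\sigma},\qquad u\in\ell^2(\mathbb Z^d).$$
*The constant cannot be increased, even for functions vanishing on a prescribed finite set.*

A shift of order $d$ is necessary. For $\sigma=1$, the test function $\delta_0$ shows that the shift must be at least $(d-2)^2/(8d)$. In the following cases it can be removed.

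**Theorem C (exact constants).** *We have $\lambda_{d,\sigma}=c_{d,\sigma}$ in each of these cases:*

1. *$d\le3$ and $0<\sigma<d/2$;*
2. *$d\geq4$ and $\sigma_d<\sigma<d/2$, for some $\sigma_d<d/2$;*
3. *$\sigma=2$ and $d\in\{5,6\}$.*

*In cases 1 and 2 the condition $u(0)=0$ is not needed. Moreover, for all $d$ and all $0<\sigma<d/2$,*
$$\Delta^\sigma\ge c_{d,\sigma}|x|^{-2\sigma}\,1_{\{|x|^2\ge3d^3/8\}}.\tag{1.2}$$

Thus $\lambda_{3,1/2}=2/\pi$, $\lambda_{5,2}=25/16$ and $\lambda_{6,2}=9$. Theorem C is not a full classification. For example, it leaves open $d=4$, $\sigma=\frac12$.

Next let $P_t=e^{-t\Delta}\delta_0$, and define the Riesz kernels
$$K_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}P_t\,dt,\qquad0<\alpha<d/2.$$

**Theorem D (optimal weights).** *Let $1<p<\infty$, $p'=p/(p-1)$ and $0<s<\frac d{2p}$. Set*
$$w=\frac{K_{d/(2p)-s}}{\big(K_s*K_{d/(2p)}^{1/(p-1)}\big)^{p-1}}.$$
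*Then $\|\Delta^su\|_p^p\ge\sum w|u|^p$ for all $u\in C_c$. The weight is optimal in three senses:*

1. *No weight $w'\ge w$ with $w'\ne w$ satisfies the inequality.*
2. *Equality is not attained by any nonzero element of the completion of $C_c$ under $\|\Delta^su\|_p$.*
3. *For every finite set $F$ and every $\varepsilon>0$, the inequality with $(1+\varepsilon)w$ fails for some $u\in C_c$ vanishing on $F$.*

*As $|x|\to\infty$,*
$$w(x)\sim\mathcal H^p|x|^{-2sp},\qquad\mathcal H=4^s\frac{\Gamma(\frac d{2p})\,\Gamma(\frac d{2p'}+s)}{\Gamma(\frac d{2p}-s)\,\Gamma(\frac d{2p'})}.$$

For $p=2$ and $s=\sigma/2\le\frac12$, this is the weight of [HKP1]. The case $s=1$ gives optimal Rellich weights on $\mathbb Z^d$.

**Theorem E (Hardy–Lieb–Thirring inequality).** *Let $0<\sigma<d/2$ and $\gamma>0$. For all $0\le W\in\ell^{\gamma+d/(2\sigma)}$,*
$$\operatorname{tr}\big(\Delta^\sigma-c_{d,\sigma}\varrho^{-\sigma}-W\big)_-^\gamma\le C_{d,\sigma,\gamma}\sum_xW(x)^{\gamma+d/(2\sigma)}.$$
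*For $d\le3$, the same holds with $|x|^{-2\sigma}1_{x\ne0}$ in place of $\varrho^{-\sigma}$.*

The continuum version is due to Ekholm–Frank [EF], Frank–Lieb–Seiringer [FLS] and Frank [F].

Besides (1.1) and textbook facts, we use three results from the literature, each stated where it is needed. They are the kernel asymptotics of [HKP1], Alpay's inequality (only for Theorem C(3)), and Frank's remainder estimate (only for Theorem E).

## 2. The comparison principle

The lattice heat kernel is $P_t(x)=\prod_je^{-2t}I_{|x_j|}(2t)$, where $I_n$ is the modified Bessel function. It satisfies $0<P_t(x)\le Ct^{-d/2}$. Define
$$q_n(z)=z\frac{d}{dz}\log\big(\sqrt z\,e^{-z}I_n(z)\big)=\frac{zI_n'(z)}{I_n(z)}-z+\frac12 .$$
Bessel's equation says that $\mathcal R_n[q_n]=0$, where
$$\mathcal R_n[Q]=zQ'+Q^2+(2z-1)Q-n^2+\tfrac14 .$$
For any $Q$, the difference $D=Q-q_n$ solves the linear equation $zD'+(Q+q_n+2z-1)D=\mathcal R_n[Q]$. Hence, for $z_0>0$,
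$$\mathcal R_n[Q]\ge0\text{ on }[z_0,\infty)\ \text{ and }\ Q(z_0)\ge q_n(z_0)\quad\Longrightarrow\quad Q\ge q_n\text{ on }[z_0,\infty).\tag{2.1}$$
Riccati comparison is a standard tool for Bessel ratios; see for example [RS].

**Lemma 2.1.** *For $n\ge0$ and $z>0$,*
$$q_n(z)\le\frac{n^2+3/4}{2z}.\tag{2.2}$$
*Consequently, for $t>0$ and $\eta\ge0$,*
$$e^{-\eta\varrho}P_t\le(1+4\eta t)^{-d/2}P_{t/(1+4\eta t)}.\tag{2.3}$$

*Proof.* For $Q=(n^2+\frac34)/(2z)$ we have $\mathcal R_n[Q]=(Q-1)^2$. As $z\downarrow0$, we have $Q\to\infty$ and $q_n\to n+\frac12$. So (2.1) gives (2.2).

Summing over the coordinates gives $\partial_t\log(t^{d/2}P_t)\le\varrho/(4t^2)$. Thus $t^{d/2}e^{\varrho/(4t)}P_t$ is nonincreasing in $t$. Compare its values at $t$ and at $t'=t/(1+4\eta t)\le t$. Since $\frac1{4t'}=\frac1{4t}+\eta$, this gives (2.3). ∎

The Gaussian $G_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$ satisfies the same relation with equality:
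$$e^{-\eta|y|^2}G_t=(1+4\eta t)^{-d/2}G_{t/(1+4\eta t)}.\tag{2.4}$$

**Proof of Theorem A.** Fix $\varepsilon>0$. Put $f=1/T(\cdot+\varepsilon)$, $V_c=V(|y|^2+\varepsilon)$ and $V_l=V(\varrho+\varepsilon)$. The functions $f$ and $V(\cdot+\varepsilon)$ are Laplace transforms of finite measures. Since $T$ is nondecreasing and $V$ is nonincreasing, the hypothesis gives
$$\|V_c^{1/2}f(L)V_c^{1/2}\|\le1.\tag{2.5}$$

Call $(\varphi,u)$ a *pair* if there is a finite positive measure $\nu$ on $(0,\infty)$ such that
$$\varphi=\int G_t\,d\nu(t),\qquad0\le u\le\int P_t\,d\nu(t).$$
Every pair satisfies
$$\|u\|_{\ell^2}^2\le\iint P_{t+t'}(0)\,d\nu\,d\nu\le C\iint G_{t+t'}(0)\,d\nu\,d\nu=C\|\varphi\|_{L^2}^2.\tag{2.6}$$

The map $(e^{-tL},e^{-t\Delta})$ sends pairs to pairs, by the semigroup law. So does $(e^{-\eta|y|^2},e^{-\eta\varrho})$, by (2.3) and (2.4). Integrating over $t$ and $\eta$, we see that $(f(L),f(\Delta))$ and $(V_c,V_l)$ also send pairs to pairs. Therefore
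$$\varphi_n=(f(L)V_c)^nG_1,\qquad u_n=(f(\Delta)V_l)^nP_1$$
form a pair for every $n$. By (2.5), the sequence $(\varphi_n)$ is bounded in $L^2$. By (2.6), the sequence $(u_n)$ is bounded in $\ell^2$.

The bounded self-adjoint operator $B=V_l^{1/2}f(\Delta)V_l^{1/2}$ has a nonnegative kernel, and $B^n(V_l^{1/2}P_1)=V_l^{1/2}u_n$. Every $u\in C_c$ is dominated in modulus by a multiple of the strictly positive function $V_l^{1/2}P_1$. Hence $\sup_n\|B^nu\|<\infty$ for all $u\in C_c$.

The spectral measure of each such $u$ is therefore supported in $[-1,1]$, and so $\|B\|\le1$. This means $V_l\le T(\Delta+\varepsilon)$. Let $\varepsilon\downarrow0$. ∎

The inequality in Theorem B follows from (1.1), with $T(\lambda)=\lambda^\sigma$ and $V(r)=c_{d,\sigma}r^{-\sigma}$. Its sharpness is proved at the end of the next section.

## 3. Optimal weights

The semigroup law gives $K_\alpha*K_\beta=K_{\alpha+\beta}$ when $\alpha+\beta<d/2$. By [HKP1, Theorem A.1],
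$$K_\alpha(x)\sim C_\alpha|x|^{2\alpha-d}\quad(|x|\to\infty),\qquad C_\alpha=\frac{\Gamma(d/2-\alpha)}{4^\alpha\pi^{d/2}\Gamma(\alpha)}.\tag{3.1}$$

Write $\Delta=2d(1-\Pi)$, where $\Pi$ averages over the neighbours. The binomial series shows that $\Delta^s$ is convolution with an even $\ell^1$ kernel for every $s>0$. The Fourier transform then gives $K_s*\Delta^su=u$ for $u\in C_c$ and $0<s<d/2$.

The space $\Delta^sC_c$ is dense in $\ell^p$ for $1<p<\infty$. Indeed, suppose $g\in\ell^{p'}$ annihilates it. Then $\Delta^sg=0$, so $\Delta^ng=0$ for an integer $n>s$. The maximum principle, applied $n$ times, gives $g=0$.

The next lemma is the classical Schur test with its remainder. It uses only the positivity of $K_s$, which holds for every order.

**Lemma 3.1.** *Let $m:\mathbb Z^d\to(0,\infty)$ be such that $k=(K_s*m)^{1/(p-1)}$ and $h=K_s*k$ are finite. Put $w=m/h^{p-1}$. Let $M_x$ be the mean with respect to the probability weights $y\mapsto K_s(x-y)k(y)/h(x)$. Then for $f=k\chi\in\ell^p$,*
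$$\|f\|_p^p-\sum w|K_s*f|^p=\sum_xm(x)h(x)\big(M_x|\chi|^p-|M_x\chi|^p\big)\ge0.\tag{3.2}$$
*In particular, $\|\Delta^su\|_p^p\ge\sum w|u|^p$ for $u\in C_c$.*

*Proof.* Tonelli's theorem gives
$$\sum_xm(x)h(x)M_x|\chi|^p=\sum k|\chi|^p(K_s*m)=\|f\|_p^p.$$
In particular each $M_x\chi$ converges absolutely, and $K_s*f(x)=h(x)M_x\chi$. This proves the identity. Jensen's inequality gives the sign. ∎

**Proof of Theorem D.** Take $m=K_{d/(2p)-s}$, so that $k=K_{d/(2p)}^{1/(p-1)}$. Write $\langle x\rangle=1+|x|$. By (3.1),
$$m\asymp\langle x\rangle^{-d/p'-2s},\qquad k\asymp\langle x\rangle^{-d/p},\qquad K_s\asymp\langle x\rangle^{2s-d}.$$
Since $2s<d/p$, the function $h$ is finite, and Lemma 3.1 gives the inequality.

*Asymptotics.* After rescaling by $|x|$, the sum defining $h(x)$ is a Riemann sum. The regions $|y|<\varepsilon|x|$, $|y-x|<\varepsilon|x|$ and $|y|>|x|/\varepsilon$ contribute at most
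$$C\big(\varepsilon^{d/p'}+\varepsilon^{2s}+\varepsilon^{d/p-2s}\big)|x|^{2s-d/p}$$
for large $|x|$. Elsewhere (3.1) applies. The composition formula for the Euclidean Riesz kernels $C_\alpha|y|^{2\alpha-d}$ therefore gives
$$h(x)\sim C_{d/(2p)}^{1/(p-1)}\,\frac{C_{d/(2p')+s}}{C_{d/(2p')}}\,|x|^{2s-d/p}.$$
Both $C_{d/(2p)-s}/C_{d/(2p)}$ and $C_{d/(2p')}/C_{d/(2p')+s}$ equal $\mathcal H$. Hence $w\sim\mathcal H^p|x|^{-2sp}$.

*Property 2.* By density and (3.2), elements of the completion correspond to $f\in\ell^p$ through $u=K_s*f$. Equality in (3.2) forces $\chi$ to be constant. Since $k\notin\ell^p$, this gives $f=0$.

*A minimizing sequence.* Let $S_i=\{e^i\le\langle x\rangle<e^{i+1}\}$ for $i\ge0$, and put
$$J_{ij}=\sum_{x\in S_i,\,y\in S_j}m(x)K_s(x-y)k(y).$$
The power bounds above give
$$J_{ij}\le C\begin{cases}e^{-(i-j)d/p'},&i\ge j+2,\\ 1,&|i-j|\le1,\\ e^{-(j-i)(d/p-2s)},&j\ge i+2.\end{cases}$$
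So $J_{ij}\le Ce^{-\delta|i-j|}$ for some $\delta>0$.

For $N\in\mathbb N$ set $\eta_i=(1-i/N)_+$. Let $\chi=\eta_i^{2/p}$ on $S_i$, and $f_N=k\chi$. For $t,c\ge0$ we have
$$0\le t^p-c^p-pc^{p-1}(t-c)\le C(t^{p/2}-c^{p/2})^2.$$
The upper bound follows from homogeneity and the behaviour at $t/c=0,1,\infty$. Taking $c=\chi(x)$ gives
$$M_x\chi^p-(M_x\chi)^p\le CM_x\big(\chi^{p/2}-\chi(x)^{p/2}\big)^2.$$
Thus
$$\|f_N\|_p^p-\sum w(K_s*f_N)^p\le C\sum_{i,j\geq0}e^{-\delta|i-j|}(\eta_i-\eta_j)^2\le\frac CN.\tag{3.3}$$
Also $K_s*f_N\uparrow h$ and $\|f_N\|_p\to\infty$.

*Property 1.* Suppose $w'\ge w$ satisfies the inequality. By density and Fatou's lemma, $\sum w'(K_s*f_N)^p\le\|f_N\|_p^p$. Then (3.3) gives $(w'-w)h^p=0$.

*Property 3.* Choose $u_N\in C_c$ with $\|\Delta^su_N-f_N\|_p\le1$. By (3.2), $\|u_N-K_s*f_N\|_{\ell^p(w)}\le1$. In particular, the $u_N$ are uniformly bounded on $F$. Put $\tilde u_N=u_N1_{F^c}$. Then $\|\Delta^s\tilde u_N\|_p$ and $\|\tilde u_N\|_{\ell^p(w)}$ both equal $\|f_N\|_p+O(1)$, so their ratio tends to $1$. ∎

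For $p=2$ and $s=\sigma/2$ we have $\mathcal H^2=c_{d,\sigma}$. Property 3 and the asymptotics of $w$ therefore prove the sharpness in **Theorem B**. They also give
$$\lambda_{d,\sigma}\le c_{d,\sigma}.$$
So only lower bounds remain to be proved in Theorem C.

## 4. Removing the shift

Throughout this section, $a=d/4$ and $s=\sigma/2\in(0,a)$. For $b>0$, apply Lemma 3.1 with $p=2$ and $m=K_{a-s}*P_{b/2}$. This gives
$$\Delta^\sigma\ge w_b:=\frac{K_{a-s}*P_{b/2}}{K_{a+s}*P_{b/2}}.$$
Define $r_b(x)>0$ by $w_b=c_{d,\sigma}r_b^{-\sigma}$. Our aim is to prove $r_b(x)\le|x|^2$.

### 4.1. A criterion independent of the order

Let $\psi=\Gamma'/\Gamma$ and $\phi(y)=\operatorname{artanh}y-y$. The function $\phi$ is nonnegative and increasing on $[0,1)$. The product formula for $\Gamma$ gives, for $M>s$,
$$\log\frac{\Gamma(M+s)}{\Gamma(M-s)}=2s\psi(M)-2\sum_{j\ge0}\phi\Big(\frac s{M+j}\Big).\tag{4.1}$$

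We also need the known bound
$$2e^{\psi(M)}\le\sqrt{(2M-1)^2+1/3},\qquad M>0.\tag{4.2}$$
To check it, let $D(M)=\frac12\log(M^2-M+\frac13)-\psi(M)$, which tends to $0$ at infinity. The derivative of $D(M)-D(M+1)$ is
$$\frac{M^2-1/3}{M^4-M^2/3+1/9}-\frac1{M^2}<0.$$
So $D(M)>D(M+1)$ for all $M>0$, and hence $D>0$.

Put $q_x=\sum_jq_{|x_j|}$. Let $E_\beta$ be expectation for the probability density on $(0,1)$ proportional to $v^{\beta-1}(1-v)^{2a-\beta-1}$.

**Lemma 4.1.** *Fix $x$. Let $g$ be positive, bounded and $C^1$ on $(0,1)$, and suppose that*
$$q_x(b/v)\le-vg'(v)/g(v),\qquad0<v<1.\tag{4.3}$$
*Then*
$$r_b(x)^\sigma\le(2b)^\sigma\,\frac{\Gamma(a+s)}{\Gamma(a-s)}\,\frac{E_{a-s}g}{E_{a+s}g}.\tag{4.4}$$
*In particular, if $A,\theta\ge0$ and*
$$q_x(b/v)\le v\Big(\frac A{1-v}+\frac{(A+2a)\theta}{1+\theta v}\Big),\qquad 0<v<1,\tag{4.5}$$
*then $r_b(x)\le2(1+\theta)b\,e^{\psi(A+a)}$.*

*Proof.* Set $g_0(v)=v^{-2a}P_{b/(2v)}(x)$. This function is bounded and satisfies (4.3) with equality. The substitution $t=b(1-v)/(2v)$ gives
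$$K_\alpha*P_{b/2}(x)=\frac{(b/2)^\alpha}{\Gamma(\alpha)}\int_0^1v^{2a-\alpha-1}(1-v)^{\alpha-1}g_0(v)\,dv.$$
Hence (4.4) is an equality for $g=g_0$.

By (4.3), the ratio $g_0/g$ is nondecreasing. The density of $E_{a+s}$ relative to $E_{a-s}$ is $(v/(1-v))^\sigma$, which is also nondecreasing. Chebyshev's integral inequality gives
$$E_{a+s}g_0\cdot E_{a-s}g\ge E_{a-s}g_0\cdot E_{a+s}g.$$
This proves (4.4).

Condition (4.5) is (4.3) for $g=(1-v)^A(1+\theta v)^{-A-2a}$. For this $g$, the substitution $v'=(1+\theta)v/(1+\theta v)$ gives
$$E_\beta g=(1+\theta)^{-\beta}\frac{\Gamma(2a)\,\Gamma(2a+A-\beta)}{\Gamma(2a+A)\,\Gamma(2a-\beta)}.$$
The right side of (4.4) becomes $(2(1+\theta)b)^\sigma\,\Gamma(A+a+s)/\Gamma(A+a-s)$. Now apply (4.1). ∎

### 4.2. Proof of (1.2) for $d\ge4$, and of Theorem C(2)

Take $b=3d/4$, $Y=|x|^2/(2b)$ and $X=Y+\frac12$. By (2.2), $q_x(b/v)\le Xv$.

Let $A=(X-a)^2/(2X)$, so that $A+2a=(X+a)^2/(2X)$. By Cauchy–Schwarz,
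$$\frac A{1-v}+\frac{A+2a}{1+v}\ge X.$$
Thus (4.5) holds with $\theta=1$. With (4.2), we get
$$r_b(x)\le2b\sqrt{(X-1+a^2/X)^2+1/3}.$$
If $|x|^2\ge3d^3/8$, then $Y\ge4a^2\ge4$. The square root is then at most $\sqrt{(Y-1/4)^2+1/3}\le Y$. So $r_b(x)\le|x|^2$, which proves (1.2) for $d\ge4$.

Now fix one of the finitely many remaining points $x\ne0$, and let $\varepsilon=a-s\downarrow0$. The numerator of $w_b(x)$ tends to $P_{b/2}(x)>0$, by dominated convergence in Fourier space. The denominator is $O(1/\varepsilon)$, because $P_t\le C\min(1,t^{-d/2})$. On the other hand, $c_{d,\sigma}=O(\varepsilon^2)$. Hence $w_b(x)/c_{d,\sigma}\to\infty$. This proves Theorem C(2). ∎

### 4.3. Further Bessel bounds

**Lemma 4.2.** *The following bounds hold.*

- (a) $q_n\le\dfrac{n^2-1/4}{2(z-1)}$ *for $n\ge2$ and $z>1$.*
- (b) $q_0\le0$ *for $z\ge1$, and* $q_0\le-\dfrac1{8z}$ *for $z\ge2$.*
- (c) $q_1\le\dfrac{3(z+2)}{8z^2}$ *for $z\ge1$.*

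*Proof.* (a) Let $\mu=n^2-\frac14>2$. The stated bound $Q$ tends to $+\infty$ as $z\downarrow1$, and $\mathcal R_n[Q]=\mu(\mu-2)/(4(z-1)^2)>0$. Apply (2.1).

For (b) and (c), let $R_n=I_{n+1}/I_n>0$. The Bessel recurrences give $q_n=n+\frac12-z+zR_n$ and $R_n=z/(2n+2+zR_{n+1})$. Iterating the second identity,
$$R_n\le\cfrac z{2n+2+\cfrac{z^2}{2n+4+z^2/(2n+6)}}\le\frac z{2n+2}.\tag{4.6}$$

(b) By (4.6), $q_0(1)\le0$ and $q_0(2)\le-\frac1{10}$. Moreover $\mathcal R_0[0]=\frac14$, and $\mathcal R_0[Q]=Q^2-2Q>0$ for $Q=-1/(8z)$. Apply (2.1).

(c) Let $Q=3(z+2)/(8z^2)$. By (4.6),
$$q_1\le\frac32-z+\frac{z^2(48+z^2)}{12(16+z^2)}.$$
For $y=z-2\in[-1,\frac12]$, it follows that
$$24z^2(16+z^2)(Q-q_1)\ge16-60y+72y^2-23y^3-12y^4-2y^6\ge16-60y+57y^2.$$
The last quadratic has negative discriminant. So (c) holds on $[1,\frac52]$.

For $z\ge\frac52$,
$$\mathcal R_1[Q]=\frac{3(16z^3-45z^2+12z+12)}{64z^4}>0,$$
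since the cubic equals $43/4$ at $z=\frac52$ and increases from there. Apply (2.1). ∎

### 4.4. Proof of Theorem C(1)

Let $d\le3$, $b=1$, $z=1/v>1$ and $r=|x|^2\ge1$. We prove that $r_1(x)\le r-\frac1{100}$. This gives
$$\Delta^\sigma\ge c_{d,\sigma}\big(|x|^2-\tfrac1{100}\big)^{-\sigma}1_{x\ne0},\tag{4.7}$$
and hence Theorem C(1), as well as (1.2) for $d\le3$.

With $\theta=0$, condition (4.5) reads $2(z-1)q_x\le2A$. Put $e_n=2(z-1)q_n-n^2$, so that $2(z-1)q_x=r+\sum_je_{|x_j|}$. Lemma 4.2 gives
$$e_0\le0,\qquad e_1\le\tfrac34(1-v)(1+2v)-1\le-\tfrac5{32},\qquad e_n\le-\tfrac14\quad(n\ge2).$$

**The case $d\le2$.** We may take $2A=r-\frac5{32}$, so $r_1(x)\le2e^{\psi(A+1/2)}$. For $r\ge2$, (4.2) gives
$$r_1(x)\le\sqrt{(r-5/32)^2+1/3}\le r-\tfrac1{100}.$$
For $r=1$, concavity gives $\psi(\frac{59}{64})\le\psi(1)-\frac5{64}\cdot\frac{\pi^2}6<-0.705$. Thus $r_1(x)<0.99$.

**The case $d=3$, $r\ge4$.** Some coordinate has $n=|x_j|\ge2$.

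- If $z\ge3$, then $e_0\le-\frac16$ by Lemma 4.2(b). So $\sum_je_{|x_j|}\le-\frac14-\frac{10}{32}=-\frac9{16}$.
- If $z\le3$, then (2.2) gives $e_n\le\frac23(n^2+\frac34)-n^2\le-\frac56$, and the other two terms are nonpositive.

We may therefore take $2A=r-\frac9{16}$. Then
$$r_1(x)\le\sqrt{(r-1/16)^2+1/3}\le r-\tfrac1{100}.$$

**The case $d=3$, $r\le3$.** Up to symmetry there are three points. For each we use the function $g$ in the following table. The expectations come from $E_\beta v=2\beta/3$ and $E_\beta v^2=4\beta(\beta+1)/15$.

| $x$ | $g(v)$ | $E_{a\mp s}\,g$ | $(\theta_0,\theta_1)$ |
|---|---|---|---|
| $(1,0,0)$ | $1-2v/5$ | $4(3\pm s)/15$ | $(1/3,\ 0)$ |
| $(1,1,0)$ | $(1-3v/5)^2$ | $(263\pm280s+48s^2)/500$ | $(280/263,\ 0)$ |
| $(1,1,1)$ | $(1-3v/4)^2$ | $(11\pm12s)(13\pm4s)/320$ | $(12/11,\ 4/13)$ |

We first check (4.3). In the last two rows, Lemma 4.2 gives $q_x\le\frac{3r}8v(1+2v)$. So (4.3) reduces, respectively, to
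$$(1+2v)(1-\tfrac35v)\le\tfrac85,\qquad(1+2v)(1-\tfrac34v)\le\tfrac43.$$
Both follow from $(1+2v)(1-\lambda v)\le(2+\lambda)^2/(8\lambda)$.

In the first row, (4.3) says $q_1+2q_0\le2/(5z-2)$. Put $U=zI_0/I_1$. Then $q_1=U-z-\frac12$ and $q_0=z^2/U-z+\frac12$, so
$$q_1+2q_0=\Phi(U):=U+2z^2/U-3z+\tfrac12.$$
The function $\Phi$ is convex, so it suffices to check the inequality at a lower and an upper bound for $U$.

Since $q_0\le0$, we have $U\ge U_0:=2z^2/(2z-1)$. A direct computation gives
$$\Phi(U_0)=\Phi(2z-1)=\frac1{4z-2}\le\frac2{5z-2}.$$
For $z\ge2$, (2.2) gives $U\le z+\frac{15}{16}\le2z-1$, which settles this range. For $1\le z\le2$, (4.6) gives
$$U=2+zR_1\le2+z^2/4\le U_1:=3(z+2)/4,$$
and
$$\frac2{5z-2}-\Phi(U_1)=\frac{(5z-6)^2(4-z)}{12(z+2)(5z-2)}\ge0.$$
Thus (4.3) holds in all three rows.

In each row,
$$\frac{E_{a-s}g}{E_{a+s}g}\le\prod_{j=0}^1\frac{1+\theta_js}{1-\theta_js},\qquad0\le\theta_j\le\frac1{a+j}.$$
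Since $\log\frac{1+y}{1-y}=2y+2\phi(y)$ and $\phi$ is increasing, (4.1) and (4.4) give
$$r_1(x)\le2\exp\big(\psi(\tfrac34)+\theta_0+\theta_1\big).$$
Finally, $\psi(\frac34)=\psi(1)+\frac\pi2-3\log2<-1.085$. The three resulting bounds are less than $0.95$, $1.97$ and $2.75$. This proves (4.7). ∎

## 5. The Rellich constants in dimensions five and six

We prove Theorem C(3) by the classical passage from Hardy to Rellich inequalities, developed for graphs in [KPP2]. Let $d\in\{5,6\}$ and $N=d(d-4)/4$, so that $c_{d,2}=N^2$ and $c_{d,1}=N+1$. Alpay [A2, Theorem 2.1] proved that in these dimensions
$$\langle v,\Delta v\rangle\ge(N+1)\sum_{x\ne0}\frac{|v(x)|^2}{|x|^2},\qquad v\in C_c,\ v(0)=0.\tag{5.1}$$

It suffices to treat real $u\in C_c$ with $u(0)=0$. Put $r=|x|^2$, $R=r+\alpha$ with $\alpha>0$, and $v=u/\sqrt R$. Expanding on each edge gives
$$\langle\Delta u,u/R\rangle=\langle v,\Delta v\rangle-\sum_{\text{edges }\{x,y\}}\big(\sqrt{R(x)}-\sqrt{R(y)}\big)^2\,\frac{u(x)u(y)}{R(x)R(y)}.$$
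Edges at the origin contribute nothing to the last sum. The sum is therefore at most $\sum_{x\ne0}Su^2/R^2$, where
$$S(x)=\frac12\sum_{|y-x|=1,\ y\ne0}\big(\sqrt{R(x)}-\sqrt{R(y)}\big)^2.$$
From $\|\Delta u-Nu/R\|^2\ge0$ and (5.1), we get
$$\|\Delta u\|^2\ge N\sum_{x\ne0}\Big(\frac{2(N+1)}{rR}-\frac{2S+N}{R^2}\Big)u^2.$$
The bracket is at least $N/r^2$ precisely when
$$S\le1+\frac\alpha r-\frac{N\alpha^2}{2r^2}.\tag{5.2}$$

The two neighbours of $x$ in direction $j$ contribute at most $\Theta(x_j^2)$ to $S$, where
$$\Theta(t)=2R+1-\sqrt R\,\sqrt{2(R+1)+2\sqrt{(R+1)^2-4t}}.$$
This function is convex on $[0,R]$. It satisfies $\Theta(R)=1$ and $\Theta(0)=(\sqrt{R+1}-\sqrt R)^2\le1/(4R+1)$. Hence $\Theta(t)\le(4t+1)/(4R+1)$, and
$$S\le\frac{4r+d}{4r+4\alpha+1}.\tag{5.3}$$

For $d=5$, take $\alpha=1$. Then $S\le1$, and (5.2) holds because $N=\frac54$.

For $d=6$, we have $N=3$; take $\alpha=0.7$. By (5.3), condition (5.2) holds when $0.6r^2-0.28r-2.793\ge0$, hence for $r\ge3$. For $r=1$,
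$$S=5(\sqrt{2.7}-\sqrt{1.7})^2+\tfrac12(\sqrt{4.7}-\sqrt{1.7})^2<0.95,$$
and the right side of (5.2) is $0.965$. For $r=2$,
$$S=(\sqrt{2.7}-\sqrt{1.7})^2+4(\sqrt{3.7}-\sqrt{2.7})^2+(\sqrt{5.7}-\sqrt{2.7})^2<1,$$
and the right side of (5.2) exceeds $1$. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem E

Let $H=\Delta^\sigma-c_{d,\sigma}\varrho^{-\sigma}$ and $0<\tau<\sigma$. Frank [F, Theorem 1.2], extending an inequality of Solovej, Sørensen and Spitzer, proved that there is $\kappa>0$ with
$$c_{d,\sigma}|y|^{-2\sigma}\le L^\sigma-\kappa E^{\sigma-\tau}L^\tau+E^\sigma\qquad\text{for all }E>0.\tag{6.1}$$

To apply Theorem A, we replace the right side by an admissible function. Define $T$ by
$$\frac1{T(\lambda)}=\int_0^{t_0}e^{-\lambda t}\Big(\frac{t^{\sigma-1}}{\Gamma(\sigma)}+\frac\kappa2\,\frac{t^{2\sigma-\tau-1}}{\Gamma(2\sigma-\tau)}\Big)dt.$$
The integral is at most $\lambda^{-\sigma}(1+\frac\kappa2\lambda^{\tau-\sigma})$, so $T(\lambda)\ge\lambda^\sigma-\frac\kappa2\lambda^\tau$. Hence
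$$T(\lambda)\ge\lambda^\sigma-\kappa\lambda^\tau+1\tag{6.2}$$
whenever $\lambda^\tau\ge2/\kappa$, whatever the value of $t_0$. Also $T(\lambda)\ge T(0)$, and $T(0)\to\infty$ as $t_0\downarrow0$. So we can fix $t_0$ such that (6.2) holds for all $\lambda\ge0$.

As $\lambda\to\infty$, we have $T(\lambda)=\lambda^\sigma-\frac\kappa2\lambda^\tau+o(\lambda^\tau)$. Therefore
$$T(\lambda)\le\lambda^\sigma-\tfrac\kappa4\lambda^\tau+C\qquad\text{for all }\lambda\ge0.\tag{6.3}$$

By (6.1) and (6.2), $E^\sigma T(L/E)\ge c_{d,\sigma}|y|^{-2\sigma}$. Theorem A gives $E^\sigma T(\Delta/E)\ge c_{d,\sigma}\varrho^{-\sigma}$. Using (6.3) and setting $\mu=CE^\sigma$, we obtain a constant $\kappa'>0$ with
$$H+\mu\ge\kappa'\mu^{1-\tau/\sigma}\Delta^\tau\qquad\text{for all }\mu>0.\tag{6.4}$$

The rest follows the scheme of [F]. Choose $\tau$ and $m$ with
$$1<\frac d{2\tau}<m<\gamma+\frac d{2\sigma}.$$
Let $A_\mu=\kappa'\mu^{1-\tau/\sigma}\Delta^\tau+\mu$ and $U=(W-\mu)_+$. By (6.4), $H-W+3\mu\ge A_\mu-U$.

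Let $n(\mu)$ be the number of eigenvalues of $H-W$ below $-3\mu$. The Birman–Schwinger principle and the Lieb–Thirring trace inequality give
$$n(\mu)\le\operatorname{tr}\big(U^{1/2}A_\mu^{-1}U^{1/2}\big)^m\le\operatorname{tr}\big(U^{m/2}A_\mu^{-m}U^{m/2}\big)\le C\mu^{\frac d{2\sigma}-m}\sum_x(W(x)-\mu)_+^m.$$
The last step uses $2\tau m>d$ and the fact that the symbol of $\Delta$ is at least $4|\xi|^2/\pi^2$ on $[-\pi,\pi]^d$. Finally,
$$\operatorname{tr}(H-W)_-^\gamma=3^\gamma\gamma\int_0^\infty\mu^{\gamma-1}n(\mu)\,d\mu\le C\sum_xW(x)^{\gamma+d/(2\sigma)}.$$
The integral converges at $0$ because $m<\gamma+d/(2\sigma)$.

Now let $d\le3$ and $\eta=1/(1+75d)$. Then $|x|^2=\eta\varrho+(1-\eta)(|x|^2-\frac1{100})$. Convexity of $t\mapsto t^{-\sigma}$ and (4.7) give
$$\Delta^\sigma-c_{d,\sigma}|x|^{-2\sigma}1_{x\ne0}\ge\eta H.$$
So the second assertion follows from the first. ∎
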